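\documentclass[onecolumn,nofootinbib]{revtex4}
\usepackage{amssymb,amsfonts,amsmath,slashed,hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\xs}{\slashed{x}}
\newcommand{\ys}{\slashed{y}}
\newcommand{\ds}{\slashed{\partial}}

\begin{document}

\title{A linear super-BMS algebra with infinitely many supercharges at spatial infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give boundary conditions at spatial infinity under which four-dimensional $N=1$ supergravity canonically realizes the Lie superalgebra of ``supersymmetry at every angle''. The supercharges measure the Coulombic part of the gravitino, and their brackets give all BMS supertranslations. There is no nonlinear term, central charge or auxiliary generator. This holds when the leading magnetic Weyl tensor vanishes. Without that condition, dual supertranslations enter the brackets, and we realize the enlarged superalgebra as well. For $N=2$, the electric central charge becomes angle-dependent.
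\end{abstract}

\maketitle

\section{Introduction}

Awada, Gibbons and Shaw \cite{AGS} extended the BMS algebra by four real supercharges, and observed that there is also an extension with infinitely many. Such angle-dependent supersymmetries were later related at null infinity to the soft gravitino theorem \cite{AS,Lysov,FSTZ}. They form an ordinary Lie superalgebra, which we call $\fg$. Its odd elements are spinor fields $f$ on the celestial sphere, and the bracket of $f_1$ with $f_2$ is the supertranslation $\mathrm{Re}(f_1\bar f_2)$.

At spatial infinity, where symmetries have conserved canonical generators, Henneaux, Matulich and Neogi \cite{HMN} realized the subalgebra $\fh\subset\fg$ with four supercharges. They used the twisted parity conditions of \cite{HT2}, and asked whether the larger algebra could be realized too, possibly by allowing an $O(1/r)$ gradient in the gravitino.

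The closest answer so far is due to Fuentealba, Henneaux, Majumdar, Matulich and Neogi \cite{RS,SBMS}. Using such a gradient and the parity conditions of \cite{HT1}, they obtained in \cite{SBMS} infinitely many supercharges whose brackets contain all supertranslations. Their algebra is not $\fg$, however. It is nonlinear, and it has a second infinite family of fermionic generators and a central charge. The linear part of each new supercharge is an independent surface field, introduced to save boost invariance. Fuentealba and Henneaux \cite{FH} then showed that the second family can be used to redefine the supercharges so that the pure supertranslations disappear from their brackets.

In this paper we realize $\fg$ itself, in the interacting theory. The results are as follows.
\begin{enumerate}
\item Take the configurations of \cite{HMN} with vanishing leading magnetic Weyl tensor, and their images under finite angle-dependent supersymmetries. On this phase space $\fg$ acts by canonical gauge transformations, with generators obeying $\{G_a,G_c\}=G_{[a,c]}$. No field is added to those of supergravity. The supertranslations cannot be removed from the brackets by polynomial redefinitions of the generators.
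\item If all the configurations of \cite{HMN} are kept, the same supercharges close on supertranslations and dual supertranslations. This Lie superalgebra is also canonically realized, with one bosonic surface field added.
\item The first result extends to $N=2$ supergravity without leading magnetic fields. The brackets of the supercharges then give all angle-dependent $u(1)$ transformations as well.
\end{enumerate}
The main step is to show that the $r^{-2}$ term of the gravitino has a gauge-invariant spinor potential which obeys a Dirac equation, and that supersymmetry maps this potential to the mass aspect in exactly the way required by $\fg$.

Several tools are borrowed. The even gradient term and the subtraction of its linear divergence come from \cite{RS,SBMS}. The Dirac equation for the parameters appears in \cite{AS}. Our description of supertranslations is Troessaert's \cite{Tro}. Boundary conditions given by a finite improper gauge transformation of a ``core'' were used in \cite{5D}. The symplectic argument is a version of symplectic induction \cite{KKS}; see also \cite{DF}.

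Section \ref{sec:bc} gives the boundary conditions. The symmetries and their generators are constructed in Section \ref{sec:sym}, and their algebra is derived in Section \ref{sec:alg}. Section \ref{sec:N2} treats $N=2$, and Section \ref{sec:concl} lists what remains open. Two appendices contain technical steps.

The analysis is classical and is carried out on the constraint surface, where generators reduce to surface integrals. As in \cite{HMN}, asymptotic expansions may be differentiated term by term. Fields and parameters take values in an arbitrary finite Grassmann algebra. Supersymmetry parameters anticommute, so all generators are Grassmann-even.

\section{Action and boundary conditions}
\label{sec:bc}

\subsection{Action}

Up to a surface term, the canonical action is \cite{Teit,Pilati}
\be
S=\int dt\,d^3x\Big(\pi^i_a\dot e^a_i+\frac i2\sqrt g\,\psi_k^T\gamma^{km}\dot\psi_m-N\mathcal H-N^i\mathcal H_i-i\psi_0^T\mathcal S-\frac12\rho_{ab}\mathcal J^{ab}\Big).
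\label{action}
\ee
The constraints are first class. The fermionic one is $\mathcal S=\sqrt g\,\gamma^{mn}\p_m\psi_n$ plus terms of the types $\psi\,\p e$, $\pi\psi$ and $\psi^3$.

We use the conventions of \cite{HMN}. The signature is $(-+++)$. The $\gamma$-matrices are real, with $\gamma_0$ antisymmetric and $\gamma_i$ symmetric. We have $\gamma_5^2=-1$ and $\bar\ve=\ve^T\gamma_0$. Indices $A,B$ refer to the unit sphere, with covariant derivative $D_A$ and integral $\oint$. Spinor components are Cartesian and are treated as scalars on the sphere. With $n^i=x^i/r$, $\gamma_r=n^i\gamma_i$ and $\gamma_A=\p_A\gamma_r$, one has $D_A\gamma^A=-2\gamma_r$ and $D_A(\gamma_r\gamma^A)=0$. The words even and odd refer to $n\to-n$ on the sphere and to $x^\mu\to-x^\mu$ in spacetime.

We take the following result from \cite{HMN}. Let $\cM_0$ be the set of solutions of the constraints with
\be
h_{ij}\equiv g_{ij}-\delta_{ij}=\frac{\bar h_{ij}}r+O(r^{-2}),\qquad
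\pi^{ij}=\frac{\bar\pi^{ij}}{r^2}+O(r^{-3}),\qquad
\gamma^{mn}\psi_n=\frac{\Sigma^m}{r^2}+O(r^{-3}).
\label{falloff}
\ee
The coefficients depend on the angles. One requires that $\bar h_{rA}=0$, that the triad be symmetric at order $1/r$, and that $\bar h_{ij}$ be even and $\bar\pi^{ij}$ odd up to linearized diffeomorphisms with $O(1)$ parameter. Then the bulk symplectic form $\omega$ of (\ref{action}) is finite on $\cM_0$.

The algebra $\fh$ is spanned by Lorentz transformations $K$, supertranslations $(T,W)$ with $T$ even and $W$ odd, and constant spinors $\ve_0$. Each $b\in\fh$ acts on $\cM_0$ by a gauge transformation $X_b$ and has a surface charge $J_b$, with
\be
\iota_{X_b}\omega=-d_VJ_b,\qquad \{J_a,J_b\}\equiv X_bJ_a=J_{[a,b]}\qquad(a,b\in\fh).
\label{input}
\ee
Here $d_V$ is the exterior derivative in field space. Setting $\lambda=\frac12\bar h_{rr}$ and $p=\bar\pi^{rr}-\bar\pi^A_A$,
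\be
J_{(T,W)}=\oint(4T\lambda+2Wp),\qquad J_{\ve_0}=-i\oint\ve_0^T\Sigma^r .
\label{oldcharges}
\ee
The explicit form of $J_K$ is not needed.

Interaction terms carry extra powers of $1/r$. The leading terms in (\ref{falloff}) therefore obey the linearized constraints, and are Cauchy data for homogeneous free fields in the region $\cU=\{r>|t|\}$ of Minkowski space. Up to linearized gauge transformations, $X_K$ acts on these free fields as the Lie derivative $\cL_K$, and supertranslations act trivially. A constant supersymmetry leaves $\bar h_{ij}$ and $\bar\pi^{ij}$ fixed. Up to a gradient, it changes the free gravitino by
\be
\delta_{\ve_0}\psi_\mu=-\tfrac14\p_\alpha h_{\mu\beta}\gamma^{\alpha\beta}\ve_0 .
\label{rigid}
\ee

\subsection{Boundary conditions}

We first analyse the core fields, which belong to $\cM_0$, and then add the improper supersymmetry twist.

\subsubsection{Graviton}

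Split $(\bar h_{ij},\bar\pi^{ij})$ into polar and axial tensor harmonics. The polar part always has the form
\be
h_{ij}=\frac{2\lambda}r(2n_in_j-\delta_{ij})+\p_i\p_j(rU),\qquad
\pi^{ij}=\frac p{r^2}n^in^j+\p^i\p^jV-\delta^{ij}\p_k\p^kV,
\label{electric}
\ee
with $\lambda$ even, $p$ odd, and $U,V$ functions of the angles.

To see this for $h_{ij}$, subtract the $\lambda$-term and use $U$ to remove the trace-free part of $\bar h_{AB}$. The linearized Hamiltonian constraint then makes the remaining trace harmonic on the sphere. It is thus a constant, which is absorbed in $U$. The linearized momentum constraints are
\be
D_A\bar\pi^{rA}=\bar\pi^A_A,\qquad D_B\bar\pi^{AB}=-\bar\pi^{rA}.
\label{mom}
\ee
Once $V$ is used to remove $\bar\pi^{rA}$, the tensor $\bar\pi^{AB}$ is transverse and traceless on the sphere, and so vanishes. This gives (\ref{electric}). By (\ref{mom}) and $\bar h_{rA}=0$, the axial part contains only harmonics with $\ell\ge2$.

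Let $\cM\subset\cM_0$ be the set where the axial part vanishes. We show in Section \ref{sec:mag} that this is the standard condition that the leading magnetic Weyl tensor be zero \cite{AH,BS}. Until then, the core is taken in $\cM$.

Let $F$ be the solution of $\Box F=0$ in $\cU$ with
\be
F|_{t=0}=r\lambda,\qquad \p_tF|_{t=0}=\tfrac12p .
\ee
It is even and homogeneous of degree one. With $y_\mu=x_\mu/x^2$, the data (\ref{electric}) for $U=V=0$ are those of
\be
h_{\mu\nu}=-2F\,\p_\mu y_\nu=-F\,\p_\mu\p_\nu\log x^2 .
\label{H}
\ee
This solves the linearized Einstein equations, since it differs by a linearized diffeomorphism from $-\log(x^2)\,\p_\mu\p_\nu F$, which is traceless, transverse and harmonic.

The form (\ref{H}) is Lorentz covariant. Moreover, a vector $\zeta_i(n)$ preserves $\bar h_{rA}=0$ only if $\zeta_i=\p_i(r\zeta_r)$, so the accompanying gauge terms are of the type displayed in (\ref{electric}). Hence $\fh$ preserves $\cM$, and (\ref{input}) holds on $\cM$.

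\subsubsection{Gravitino}

We impose no further condition on the core gravitino. Its leading constraint is $D_A\Sigma^A=0$, and the general solution is
\be
\psi_k=\frac1{r^2}(\gamma_k-2n_k\gamma_r)\,\sigma(n)+\p_k\Big(\frac{\kappa(n)}r\Big)+O(r^{-3}).
\label{psi}
\ee
Indeed, the map $\psi_n\mapsto\gamma^{mn}\psi_n$ is invertible, and (\ref{psi}) gives
\be
\Sigma^A=\gamma^{AB}\gamma_r\,\p_B(\gamma_r\kappa),\qquad
\Sigma^r=2\gamma_r\sigma+\cD\kappa,\qquad \cD\equiv\gamma_r\gamma^A\p_A .
\label{Sigma}
\ee
Since $\gamma^{AB}\gamma_r=\epsilon^{AB}\gamma_1\gamma_2\gamma_3$, the first equation says that $\Sigma^A$ is a curl. It can be solved for any divergence-free $\Sigma^A$, and fixes $\gamma_r\kappa$ up to a constant spinor $s_0$. The second equation then fixes $\sigma$ up to a constant, because $\cD(\gamma_rs_0)=2\gamma_rs_0$. Proper supersymmetries shift $\kappa$ only. The odd part of $\sigma$ is therefore unambiguous and gauge invariant.

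Extend $\sigma$ to $\cU$ by solving $\ds\sigma=0$. The solution has degree zero. The first term of (\ref{psi}) is then the initial value of
\be
\Psi_\mu=(\p_\mu\ys)\,\sigma .
\label{Psi}
\ee
From $\gamma^{\mu\nu\rho}\gamma_\rho=2\gamma^{\mu\nu}$ and $\gamma^{\mu\nu\rho}x_\rho=\gamma^{\mu\nu}\xs-\gamma^\mu x^\nu+\gamma^\nu x^\mu$, one gets
\be
\gamma^{\mu\nu\rho}\p_\rho\ys=2(\gamma^\mu y^\nu-\gamma^\nu y^\mu)\ys .
\label{gammaid}
\ee
Using $x^\nu\p_\nu\sigma=0$, it follows that $\gamma^{\mu\nu\rho}\p_\nu\Psi_\rho=2y^\mu\ys\ds\sigma=0$. So (\ref{Psi}) is the free Rarita--Schwinger field with the given data, up to gauge. As it is covariant, Lorentz transformations act by $X_K\sigma=\cL_K\sigma$ modulo constants. On spinors, $\cL_K=K^\mu\p_\mu+\frac14\p_\mu K_\nu\gamma^{\mu\nu}$.

\subsubsection{The supersymmetry twist}

Let $\fm$ be the space of even spinors $\chi(n)$ with zero mean. Fix a smooth function $\theta(r)$ which vanishes in the interior and equals one at large $r$. Denote by $\delta_\eta$ the local supersymmetry transformation generated by $\mathcal S$. Our phase space $\widehat\cM$ consists of the configurations
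\be
\hat z=\exp(\delta_\eta)\,z,\qquad \eta=\theta(r)\chi(n),\qquad z=(e,\pi,\psi)\in\cM,\quad\chi\in\fm .
\label{bc}
\ee
The series terminates because $\eta$ anticommutes, and $\hat z$ solves the constraints because they are first class. The counting of Appendix \ref{app:count} gives
\be
\hat\psi_k=\p_k\chi+O(r^{-2}),\qquad \hat h_{ij}=O(r^{-1}),\qquad\hat\pi^{ij}=O(r^{-2}).
\label{newfall}
\ee
Thus $\chi$ can be read off from $\hat\psi_k$, after which $z=\exp(-\delta_\eta)\hat z$. The pair $(z,\chi)$ is a system of coordinates on $\widehat\cM$ and contains no new field.

\section{Asymptotic symmetries}
\label{sec:sym}

\subsection{Lorentz transformations and BMS supertranslations}

For $d=0,1$, let $\cV_d$ be the space of smooth solutions of the wave equation in $\cU$ that have degree $d$ and parity $(-1)^d$. A supertranslation $(T,W)$ is equivalent to the function $\tau\in\cV_1$ with
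\be
\tau|_{t=0}=rW,\qquad\p_t\tau|_{t=0}=-T .
\label{tau}
\ee
The BMS brackets of \cite{HMN} then read $[K,\tau]=\cL_K\tau$ and $[\tau,\tau']=0$. The charge (\ref{oldcharges}) becomes
\be
J_\tau=\frac4r\oint(\tau\,\p_tF-F\,\p_t\tau)\Big|_{t=0},
\label{KG}
\ee
which is the Lorentz-invariant Klein--Gordon product on the hyperboloid $x^2=1$.

Every element of $\cV_d$ extends continuously to the future light cone $\cC$. Restriction to $\cC$ is a Lorentz-equivariant bijection from $\cV_d$ onto the smooth functions of degree $d$ on $\cC$ (see \cite{Tro,HTem}; a proof is given in Appendix \ref{app:cone}). The restriction $\tau|_\cC$ is the usual supertranslation parameter on the celestial sphere.

\subsection{Supersymmetry}

The supersymmetry parameters are arbitrary even spinors $\ve(n)$. We extend them to $\cU$ by $\ds\ve=0$ and call $\cE$ the resulting space of even solutions of degree zero. At $t=0$, the Dirac equation reads
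\be
r\,\p_t\bar\ve=-\p_A\ve^T\gamma^A .
\label{dirac}
\ee
The components of $\ve$ belong to $\cV_0$, so they have smooth values on $\cC$. We define $\fg$ as the sum of the Lorentz algebra, $\cV_1$ and $\cE$, with the BMS brackets and
\be
[K,\ve]=\cL_K\ve,\qquad[\tau,\ve]=0,\qquad[\ve_1,\ve_2]\in\cV_1,\qquad
[\ve_1,\ve_2]\big|_\cC=\frac i4\,\bar\ve_1\xs\ve_2\big|_\cC .
\label{bracket}
\ee
The Jacobi identities hold because the last bracket is Lorentz equivariant and commutes with $\cV_1$ and $\cE$.

If $\ve_0$ is constant, $\bar\ve\xs\ve_0$ solves the wave equation. Hence $[\ve,\ve_0]=\frac i4\bar\ve\xs\ve_0$ throughout $\cU$. By (\ref{tau}) and (\ref{dirac}), this supertranslation has
\be
T=\frac i4\big(\ve^T-\p_A\ve^T\gamma_r\gamma^A\big)\ve_0,\qquad W=\frac i4\,\ve^T\gamma_0\gamma_r\ve_0 .
\label{TW}
\ee
For constant $\ve$ this is the bracket of \cite{HMN}. So $\fh$ is a subalgebra, and $\fg=\fh\oplus\fm$ as a vector space.

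We now extend the charges $J_b$ from $\fh$ to $\fg$ by
\be
J_\ve=-2i\oint\ve^T\gamma_r\sigma .
\label{Jeps}
\ee
Only the odd part of $\sigma$ contributes, so $J_\ve$ is a gauge-invariant function on $\cM$. For constant $\ve$ it agrees with (\ref{oldcharges}), since $\oint\cD\kappa=0$. The key property of these functions is
\be
X_bJ_a=J_{[a,b]}\qquad\text{for all }a\in\fg,\ b\in\fh .
\label{equiv}
\ee
In view of (\ref{input}), we need only check this for $a=\ve$. There are three cases.

\begin{itemize}
\item {\bf Supertranslations.} They leave $\sigma$ unchanged, in agreement with $[\ve,\tau]=0$.

\item {\bf Lorentz transformations.} The charge $J_\ve$ is $-i$ times the flux of $k^{\mu\nu}=\bar\ve\gamma^{\mu\nu\rho}\Psi_\rho$ through a sphere at $t=0$. By (\ref{gammaid}),
\[
\p_\nu k^{\mu\nu}=2\,\p_\nu\bar\ve\,(\gamma^\mu y^\nu-\gamma^\nu y^\mu)\ys\sigma=0 .
\]
The first term vanishes by homogeneity and the second by the Dirac equation. The flux is thus the same through any boosted sphere, and the pairing of $\ve$ with $\sigma$ is Lorentz invariant. Hence $X_KJ_\ve=-J_{\cL_K\ve}$.

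\item {\bf Constant supersymmetries.} Insert (\ref{H}) in (\ref{rigid}). Since $y_\mu$ is a gradient and $F$ has degree one,
\[
\delta_{\ve_0}\psi_\mu=\tfrac12\p_\alpha F\,\p_\mu y_\beta\,\gamma^{\alpha\beta}\ve_0
=-\tfrac12(\p_\mu\ys)\,\ds F\,\ve_0+\tfrac12\p_\mu(F/x^2)\,\ve_0 .
\]
The last term only changes $\kappa$. Therefore
\be
\delta_{\ve_0}\sigma=-\tfrac12\,\ds F\,\ve_0 .
\label{dsigma}
\ee
At $t=0$ one has $\ds F=\frac12p\gamma^0+\lambda\gamma_r+\gamma^A\p_A\lambda$. An integration by parts gives
\be
\delta_{\ve_0}J_\ve=i\oint\Big[\lambda\big(\ve^T-\p_A\ve^T\gamma_r\gamma^A\big)+\tfrac12p\,\ve^T\gamma_0\gamma_r\Big]\ve_0 .
\label{dJ}
\ee
By (\ref{oldcharges}) and (\ref{TW}), this is $J_{[\ve,\ve_0]}$.
\end{itemize}
This proves (\ref{equiv}).

\subsection{Symplectic form}

Regard $\chi\in\fm$ as an element of $\fg$. The Maurer--Cartan form of $e^\chi$ is
\be
\vartheta=d_V\chi-\tfrac12[\chi,d_V\chi],\qquad d_V\vartheta(v,v')=-[\vartheta(v),\vartheta(v')].
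\label{MC}
\ee
The symplectic form on $\widehat\cM$ is
\be
\Omega=\omega+d_VJ_\vartheta=\omega+d_V\Big(J_{d_V\chi}-\tfrac12J_{[\chi,d_V\chi]}\Big),
\label{Omega}
\ee
where $\omega$ and $J$ are evaluated on the core. It is finite and closed. Proper gauge transformations of the core are null directions.

This is the symplectic form of supergravity in the following precise sense. Let $\Omega_R[\hat z]$ be the bulk form of (\ref{action}), evaluated on the full fields and integrated over $r<R$. We show in Appendix \ref{app:count} that
\be
\lim_{R\to\infty}\Big(\Omega_R[\hat z]-\frac{iR}2\,d_V\oint\chi^T\cD\,d_V\chi\Big)
=\Omega-i\,d_V\oint d_V\chi^T(\cD\kappa+\nu).
\label{bulk}
\ee
Here $\nu$ is a smooth spinor on the sphere which depends only on $\chi$, $\bar h_{ij}$ and $\bar\pi^{ij}$, and vanishes for $\chi=0$. The subtracted divergence is the one already present in the free theory \cite{RS}. So $\Omega$ differs from the bulk form by a surface term.

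The finite part of this surface term can be gauged away. The operator $\cD=\gamma^{ij}x_i\p_j$ preserves the degree $\ell$ of spherical harmonics and obeys $\cD(\cD-1)=\ell(\ell+1)$. It is thus invertible on $\fm$. A proper supersymmetry of the core shifts $\kappa$ arbitrarily and does not affect $\nu$. We can therefore set the $\fm$-component of $\cD\kappa+\nu$ to zero, and then the last term of (\ref{bulk}) is absent. Neither this gauge choice nor the value of $\nu$ is used below.

\subsection{Generators}
\label{sec:gen}

For $a\in\fg$, define
\be
a^\chi=e^{-\mathrm{ad}\,\chi}a=a-[\chi,a]+\tfrac12[\chi,[\chi,a]],\qquad G_a=J_{a^\chi}.
\label{Ga}
\ee
The map $a\mapsto a^\chi$ is an automorphism of $\fg$, and $d_Va^\chi=-[\vartheta,a^\chi]$. Explicitly,
\begin{align}
G_\tau&=\oint(4T\lambda+2Wp),\\
G_\ve&=-2i\oint\ve^T\gamma_r\sigma+J_{[\ve,\chi]},\\
G_K&=J_K+J_{\cL_K\chi}-\tfrac12J_{[\chi,\cL_K\chi]}.
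\end{align}
All of these are finite.

There is a unique decomposition
\be
a^\chi=\vartheta(v)+b,\qquad v\in\fm,\quad b\in\fh .
\label{split}
\ee
Indeed, $v$ is the $\fm$-component of $a^\chi$, and $b$ is the remainder. Let $Y_a$ be the transformation $\delta z=X_b$, $\delta\chi=v$. It preserves the boundary conditions (\ref{bc}).

We now show that $G_a$ generates $Y_a$. Let $Y'=(X',v')$ be any tangent vector. Using (\ref{input}), (\ref{MC}) and (\ref{equiv}),
\begin{align}
\Omega(Y_a,Y')&=-(X'J)_b+(X_bJ)_{\vartheta(v')}-(X'J)_{\vartheta(v)}-J_{[\vartheta(v),\vartheta(v')]}\nonumber\\
&=-(X'J)_{a^\chi}+J_{[\vartheta(v'),a^\chi]}\nonumber\\
&=-Y'G_a .
\label{ham}
\end{align}
Here $(X'J)_c$ is the variation of $J_c$ at fixed $c$. Thus $\iota_{Y_a}\Omega=-d_VG_a$ exactly, for boosts as for all other elements of $\fg$.

On the full fields $\hat z$, each $Y_a$ is a gauge transformation of supergravity (Appendix \ref{app:count}). In particular, $Y_\ve$ is a local supersymmetry with parameter $\ve(n)+O(1/r)$, accompanied by a $\chi$-dependent $O(1)$ diffeomorphism.

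The angle-dependent supersymmetries are improper. To see this, take flat bosonic data and $\chi=0$. Let $q(n)$ be any even spinor with zero mean that is proportional to a single Grassmann generator. Solve $D_AD^Au=q$ and define the gravitino by
\be
\gamma^{mn}\psi_n=\theta(r)\,\frac{q\,n^m}{r^2}-\theta'(r)\,\p^mu .
\ee
This vector is divergence-free, and all fermion bilinears vanish. The full constraints therefore hold. On this configuration $G_\ve=-i\oint\ve^Tq$. Since $q$ is arbitrary, $G_\ve$ is a nonconstant function for every nonconstant $\ve$.

\section{Asymptotic symmetry algebra}
\label{sec:alg}

\subsection{Poisson brackets}

Let $a,c\in\fg$, and write $c^\chi=\vartheta(v)+b$ as in (\ref{split}). By (\ref{equiv}),
\[
Y_cG_a=J_{[a^\chi,b]}+J_{[a^\chi,\vartheta(v)]}=J_{[a^\chi,c^\chi]}.
\]
Since $a\mapsto a^\chi$ is an automorphism, this is our main result:
\be
\{G_a,G_c\}=G_{[a,c]}\qquad\text{for all }a,c\in\fg .
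\label{main}
\ee
The Hamiltonian is the ADM energy, that is, $G_\tau$ for $T=1$, $W=0$. It commutes with all the $G_\ve$, which are thus conserved.

It remains to identify $\fg$ with the algebra described in the Introduction. For this purpose we strip the Grassmann factors from the parameters, so that odd brackets become symmetric, and we drop the factor $-i/4$. Identify Majorana spinors with elements $\ve_{\mathsf A}$ of $\mathbb C^2$, with $\gamma_5$ acting as $i$. For $x\in\cC$, the form $-\bar\ve_1\xs\ve_2$ is symmetric, non-negative, $\gamma_5$-invariant and of real rank two. Hence
\be
-\bar\ve_1\xs\ve_2=\mathrm{Re}(f_1\bar f_2),\qquad f=w^{\mathsf A}\ve_{\mathsf A},
\label{ff}
\ee
where $w$ is the two-spinor of the null vector $x$, defined up to a phase.

Each $\ve\in\cE$ thus defines a smooth function $f$ on $\mathbb C^2\setminus\{0\}$ of degree $(1,0)$ in $(w,\bar w)$. This is a field of spin weight $\frac12$ on the celestial sphere. Appendix \ref{app:cone} shows that $\ve\mapsto f$ is a bijection onto all such fields. Constant spinors correspond to linear functions of $w$. So $\fg$ is the algebra of supersymmetry at every angle, with bracket $\mathrm{Re}(f_1\bar f_2)$.

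Every supertranslation is a sum of two such brackets:
\be
\tau=\sum_{\mathsf A=1,2}\mathrm{Re}\Big(\frac{\tau\,w^{\mathsf A}}{|w|^2}\;\overline{w^{\mathsf A}}\Big).
\ee
This property survives any redefinition $G_a\to G_a+O(G^2)$. Indeed, (\ref{main}) has no constant term, so such a redefinition changes the brackets only at quadratic and higher order. The decoupling of \cite{FH} relies on the central charge of \cite{SBMS}, which is absent here.

\subsection{Magnetic Weyl tensor and dual supertranslations}
\label{sec:mag}

We now allow any core in $\cM_0$. Let $R_{\mu\nu\alpha\beta}$ be the curvature of the associated free spin-2 field. It is even and of degree $-3$. The potential $\sigma$ is recovered from the curvature of (\ref{Psi}) through
\be
\p_\mu\sigma=\xs\,x^\nu(\p_\nu\Psi_\mu-\p_\mu\Psi_\nu).
\ee
Then (\ref{rigid}) gives
\be
\p_\mu\delta_{\ve_0}\sigma=\tfrac14\xs\,x^\nu R_{\nu\mu\alpha\beta}\gamma^{\alpha\beta}\ve_0
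=\tfrac12\gamma^\beta(E_{\mu\beta}+B_{\mu\beta}\gamma_5)\ve_0 .
\label{EB}
\ee
Here $E_{\mu\beta}=x^\nu x^\alpha R_{\nu\mu\alpha\beta}$. The tensor $B_{\mu\beta}$ is the same contraction of the dual curvature, with its sign fixed by (\ref{EB}). These are the electric and magnetic parts of the Weyl tensor. Both are symmetric and traceless.

Fix the constant in $\delta_{\ve_0}\sigma$ by requiring it to be odd. Equation (\ref{EB}) then shows that $E_{\mu\beta}=-\p_\mu\xi_\beta$ for an odd vector $\xi_\beta$ of degree zero. Symmetry gives $\xi_\beta=\p_\beta F'$ with $F'=x^\alpha\xi_\alpha$, and tracelessness gives $\Box F'=0$. In the same way $B_{\mu\beta}=-\p_\mu\p_\beta\tilde F$. The functions $F'$ and $\tilde F$ are even and of degree one. They are determined linearly and covariantly by the curvature.

Under spatial reflections $F'$ is a scalar and $\tilde F$ is a pseudoscalar. So $F'$ depends only on the polar data, and equals $F$ by (\ref{dsigma}). The function $\tilde F$ depends only on the axial data, and has only harmonics with $\ell\ge2$.

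In particular $B=0$ on $\cM$. Conversely, if $B=0$, the axial data have $E=B=0$, hence zero curvature, and are pure gauge. An axial linearized diffeomorphism does not change $\pi^{ij}$, and cannot produce $\bar h_{AB}$ without producing $\bar h_{rA}$. The axial data therefore vanish. This shows that $\cM$ is the locus $B=0$.

On $\cM_0$, we thus have $\delta_{\ve_0}\sigma=-\frac12(\ds F+\ds\tilde F\gamma_5)\ve_0$. The computation (\ref{dJ}) now gives
\be
\delta_{\ve_0}J_\ve=J_{[\ve,\ve_0]}+\tilde J_{[\ve,\gamma_5\ve_0]},
\label{dual}
\ee
where $\tilde J_\tau$ is (\ref{KG}) with $\tilde F$ in place of $F$. The $\tilde J_\tau$ are dual supertranslation charges, of the kind studied at null infinity in \cite{GGP,KP,Tomova}. They vanish for ordinary translations because $\tilde F$ has $\ell\ge2$. This is why they do not appear in \cite{HMN}. When $B\neq0$, they spoil (\ref{equiv}).

To restore (\ref{equiv}), we add to $\fg$ the space $\tilde\cV=\cV_1/\{\text{translations}\}$ of dual supertranslations, with charges $\tilde J$. They commute with everything except Lorentz transformations. By (\ref{dual}) and (\ref{ff}), the $\tilde\cV$-component of the bracket must equal $\mathrm{Im}(f_1\bar f_2)$ when $f_2$ is linear. This expression is antisymmetric, so it cannot serve for general $f_2$.

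A symmetric extension nevertheless exists. On functions of degree one in $w$, the relation $\p_{\mathsf A}\p_{\mathsf B}f=w_{\mathsf A}w_{\mathsf B}\,\eth^2f$ defines a Lorentz-equivariant operator $\eth^2$. It maps functions of degree $(1,1)$ onto functions of degree $(-3,1)$, and its kernel there consists of the complex translations \cite{NP}. We set
\be
[f_1,f_2]=\Big(\mathrm{Re}(f_1\bar f_2),\ \ \mathrm{Im}\,\eth^{-2}\big(\bar f_2\,\eth^2f_1+\bar f_1\,\eth^2f_2\big)\Big)\in\cV_1\oplus\tilde\cV .
\label{dualbracket}
\ee
This bracket is symmetric and equivariant, so it defines a Lie superalgebra $\tilde\fg$. If $f_2$ is linear, then $\eth^2f_2=0$ and $\bar f_2\,\eth^2f_1=\eth^2(f_1\bar f_2)$. The second entry then reduces to $\mathrm{Im}(f_1\bar f_2)$, as required. It vanishes in $\tilde\cV$ if $f_1$ is linear too, so $\fh$ is still a subalgebra. The charges $\tilde J$ are Lorentz covariant and are invariant under the rest of $\fh$. Hence (\ref{equiv}) holds for $\tilde\fg$ on all of $\cM_0$.

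Now let $\chi$ range over $\fm\oplus\tilde\cV$. Its second component is a bosonic surface field, on which the dual supertranslations act by shifts. Equation (\ref{split}) is solved first for the spinor part of $v$ and then for its $\tilde\cV$ part. The derivations of (\ref{ham}) and (\ref{main}) are unchanged. Thus $\tilde\fg$ is canonically realized on a phase space that contains every configuration of \cite{HMN}.

\section{Extended supergravity}
\label{sec:N2}

The $N=2$ theory \cite{FvN} has two gravitini $\psi^I_k$ and a photon. The statement (\ref{input}) holds for it too \cite{HMN}. The algebra $\fh$ now contains two constant spinors, together with the angle-dependent $u(1)$ transformations of \cite{HT2,HTem}, whose formulation of the Maxwell sector we keep. The $u(1)$ charges are $\oint(\bar\phi\,\bar\pi^r-\bar\mu\,\bar A_r)$, with $\bar\phi$ even and $\bar\mu$ odd.

We take cores with $B=0$ and
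\be
A_i=\frac{\varphi\,n_i}r+\p_i\Phi(n)+O(r^{-2}),\qquad\pi^i=\frac{\varrho\,n^i}{r^2}+O(r^{-3}),
\label{maxwell}
\ee
where $\varphi(n)$ is odd and $\varrho(n)$ is even. Extend $\varphi$ to $\cU$ by $\Box\varphi=0$ and $r\p_t\varphi|_{t=0}=\varrho$. Up to gauge, (\ref{maxwell}) are the data of the free Maxwell field $A_\mu=\varphi\,y_\mu$. These conditions are therefore Lorentz invariant. The rest of $\fh$ changes the leading Maxwell data at most by a gradient.

The pair $(\bar\phi,\bar\mu)$ gives the Cauchy data $(\Lambda,r\p_t\Lambda)$ of a function $\Lambda\in\cV_0$. The charge is again a Klein--Gordon product,
\be
J_\Lambda=\oint(\Lambda\,\varrho-\varphi\,r\p_t\Lambda).
\ee

Each gravitino has a potential $\sigma^I$, and $J_\ve$ is the sum of two terms (\ref{Jeps}). The gravitini are neutral. The only new point in the proof of (\ref{equiv}) is thus the extra variation
\be
\delta'\psi^I_k=\beta\,\epsilon^{IJ}\mathcal F_{\mu\nu}\gamma^{\mu\nu}\gamma_k\ve_0^J .
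\ee
Here $\mathcal F=dA$, and the constant $\beta\ne0$ depends on the normalization of the photon. Since $\gamma^{mn}\gamma^j\gamma_n=-2\delta^{mj}$,
\[
\gamma^{mn}\delta'\psi^I_n=\beta\,\epsilon^{IJ}\big(4\gamma_0\pi^m-2\gamma^{mjk}\mathcal F_{jk}\big)\ve_0^J .
\]
Inserting (\ref{maxwell}) and comparing with (\ref{Sigma}), we find
\be
\gamma_r\delta'\kappa^I=-4\beta\,\epsilon^{IJ}\varphi\,\ve^J_0,\qquad
2\gamma_r\delta'\sigma^I=4\beta\,\epsilon^{IJ}\big[\varrho\,\gamma_0-D_A(\varphi\gamma^A)\big]\ve_0^J .
\ee
An integration by parts and (\ref{dirac}) then give
\be
\delta'J_\ve=J_\Lambda,\qquad\Lambda=-4i\beta\,\epsilon^{IJ}\bar\ve^I\ve^J_0\in\cV_0 .
\ee

Accordingly, we define $[\ve_1,\ve_2]=(\tau,\Lambda)\in\cV_1\oplus\cV_0$ by
\be
\tau|_\cC=\frac i4\,\bar\ve^I_1\xs\ve^I_2\big|_\cC,\qquad
\Lambda|_\cC=-4i\beta\,\epsilon^{IJ}\bar\ve_1^I\ve_2^J\big|_\cC .
\ee
This bracket is equivariant, and (\ref{equiv}) holds. With two spinors $\chi^I$, the formulas (\ref{bc}), (\ref{Omega}) and (\ref{Ga}) give a canonical realization obeying (\ref{main}).

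On the cone, $\ve_{\mathsf A}=\p_{\mathsf A}f$ (Appendix \ref{app:cone}), and $\bar\ve_1\ve_2$ is the real part of the invariant symplectic form $\epsilon^{\mathsf{AB}}$ of $\mathbb C^2$. Up to normalization, the $N=2$ bracket is therefore
\be
\tau=\mathrm{Re}\big(f^I_1\bar f^I_2\big),\qquad
\Lambda=\epsilon^{IJ}\,\mathrm{Re}\big(\epsilon^{\mathsf{AB}}\,\p_{\mathsf A}f_1^I\,\p_{\mathsf B}f_2^J\big).
\ee
For linear $f$'s, $\Lambda$ is a constant and gives the usual electric central charge. A general function of degree $(0,0)$ obeys $\Lambda=\frac12\p_{\mathsf A}(w^{\mathsf A}\Lambda)$. This expresses it as a sum of two brackets in which only $f_1^1$ and a linear $f_2^2$ are nonzero. Every angle-dependent $u(1)$ transformation thus arises from supersymmetries.

\section{Conclusions}
\label{sec:concl}

We have realized the linear super-BMS algebra with infinitely many supercharges at spatial infinity, which answers the question raised in \cite{HMN}. The variable conjugate to the gradient term $\p_k\chi$ is the Coulombic potential of the gravitino itself. No independent fermionic surface field is needed, and so the extra generators and the central charge of \cite{SBMS} do not arise. The price is that the bracket (\ref{bracket}), although local on the celestial sphere, is in general nonlocal on the sphere at $t=0$.

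Three questions remain open. First, we have matched the algebra with the one known at null infinity, but we have not matched the charges through the nonlinear evolution. Second, magnetic fields and magnetic Weyl curvature are not covered for $N=2$. Third, in a unitary representation of $\fg$ the supertranslation $|f|^2$ is the square of a Hermitian operator, so the supermomentum must have a definite sign at every angle. Our classical boundary conditions impose no such inequality, and we make no claim about quantization.

\appendix

\section{Boundary values on the light cone}
\label{app:cone}

\subsection{Scalars}

Expand an element of $\cV_d$ in modes $r^du(s)Y_{\ell m}$, with $s=t/r$. The function $u$ has parity $(-1)^{\ell+d}$, so it is fixed by a single Cauchy datum, $u(0)$ or $u'(0)$. It obeys
\be
(1-s^2)u''+2d\,s\,u'+Lu=0,\qquad L=\ell(\ell+1)-d(d+1).
\ee
For $\ell\le d$ the modes are $1$ (for $d=0$) and $t$, $x^i$ (for $d=1$). They have nonzero boundary values.

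For $\ell>d$, the quantity $(1-s^2)u'^2+Lu^2$ has derivative $-(2+4d)s\,u'^2$, and so decreases on $[0,1)$. Hence $u$ is bounded by its Cauchy datum, uniformly in $\ell$. Also $u'=O((1-s)^{-1/2})$, so $u$ is continuous at $s=1$. For smooth data, the mode sum therefore converges uniformly up to the cone.

A second solution is $v=(1-s^2)^{d+1}P_\ell^{(d+1)}(s)$, where $P_\ell^{(k)}$ is the $k$th derivative of the Legendre polynomial. The Wronskian $(1-s^2)^{-d}(uv'-vu')$ is constant. Evaluating it at $s=1$ and $s=0$ gives
\be
-2(d+1)P^{(d+1)}_\ell(1)\,u(1)=u(0)P_\ell^{(d+2)}(0)-u'(0)P_\ell^{(d+1)}(0).
\ee
By parity, the free Cauchy datum multiplies the nonvanishing one of the two coefficients on the right. At large $\ell$, $P^{(k)}_\ell(1)$ grows like $\ell^{2k}$, and the nonzero $|P_\ell^{(k)}(0)|$ grow like $\ell^{k-1/2}$. The map from Cauchy data to boundary values is thus a multiplier on spherical harmonics, and both it and its inverse have at most polynomial growth. It is therefore a bijection on smooth functions.

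Continuous extension commutes with finite Lorentz transformations. It commutes with their generators as well, since $\cL_K$ preserves $\cV_d$.

\subsection{Spinors}

By (\ref{ff}), giving $f$ is equivalent to giving $\xs\ve$ on $\cC$. For $\ve\in\cE$, the components of $\xs\ve$ lie in $\cV_1$. If $f=0$, they vanish on $\cC$, hence in $\cU$, and so $\ve=0$. The map $\ve\mapsto f$ is injective.

Conversely, any $f$ of degree $(1,0)$ equals $w^{\mathsf A}\zeta_{\mathsf A}$, where $\zeta_{\mathsf A}=\p_{\mathsf A}f$ is a spinor of degree zero on $\cC$. Let $Z$ be the spinor with components in $\cV_1$ and boundary value $\xs\zeta$. Then $\ve=\frac14\ds Z$ belongs to $\cE$. The operator
\[
\xs\ds=x^\mu\p_\mu+\gamma^{\mu\nu}x_\mu\p_\nu
\]
is built from the dilatation and the Lorentz generators, so it commutes with restriction to $\cC$. For any smooth extension of $\zeta$ of degree zero, $\xs\ds(\xs\zeta)=4\xs\zeta-x^2\ds\zeta$. Hence $\xs\ve=\xs\zeta$ on $\cC$, and the map is surjective.

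Finally, $\xs\ds\ve=0$ restricts to $\gamma^{\mu\nu}x_\mu\p_\nu\ve=0$ on $\cC$. In two-spinor form this is $w_{(\mathsf A}\p_{\mathsf B)}\ve^{\mathsf B}=0$. Together with $w^{\mathsf B}\p_{\mathsf B}\ve_{\mathsf A}=0$, it implies that $\p_{\mathsf A}\ve_{\mathsf B}$ is symmetric. Therefore $\p_{\mathsf A}f=\ve_{\mathsf A}+w^{\mathsf B}\p_{\mathsf B}\ve_{\mathsf A}=\ve_{\mathsf A}$.

\section{Finite supersymmetry transformations}
\label{app:count}

\subsection{Power counting}

Assign dimension $\Delta=0$ to the triad, $\frac12$ to $\psi$, and $1$ to $\pi$ and $\p$. The parameters of diffeomorphisms, supersymmetries and local rotations have $\Delta=-1$, $-\frac12$ and $0$. The transformation laws and structure functions of supergravity are homogeneous for these dimensions. They are polynomial in all variables except the undifferentiated triad, which we expand around $\delta^a_i$.

Say that a quantity of dimension $\Delta$ has excess $m$ if it is $O(r^{-\Delta-m})$. Excesses add in products and are unchanged by derivatives. Those of the core fields and of $\eta=\theta\chi$ are
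\be
h:\ 1,\qquad\pi:\ 1,\qquad\psi:\ \tfrac32,\qquad\eta:\ \tfrac12 .
\ee
Bosonic monomials thus have integer excess, and fermionic ones have half-odd excess. The only term of excess $\frac12$ in $\hat\psi_k$ is $\p_k\eta$. This proves (\ref{newfall}). For $N=2$, the fields $A_i$ and $\pi^i$ count like $h_{ij}$ and $\pi^{ij}$, and all the arguments of this appendix carry over.

\subsection{Derivation of (\ref{bulk})}

The transformation $\delta_\eta$ is generated by $i\int\eta^T\mathcal S$, up to the boundary term from integration by parts. On the constraint surface, only this boundary term remains:
\be
\iota_{\delta_\eta}\Omega_R=R^2\oint k_\eta,\qquad
k_\eta=i\sqrt g\,\eta^Tn_m\gamma^{mn}d_V\psi_n+(\text{terms }\eta\,\psi\,d_Ve).
\ee
Apply Cartan's formula to the flow $z_s=\exp(s\delta_\eta)z$ on the space of pairs $(z,\chi)$. This gives
\be
\Omega_R[\hat z]=\Omega_R[z]+d_V\alpha_R,\qquad\alpha_R=R^2\int_0^1ds\oint k_\eta[z_s].
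\ee
The first term tends to $\omega$.

The one-form $k_\eta$ has dimension zero, so only terms of excess at most two survive in $\alpha_R$. Each contains at least one $\chi$. They are of type $\chi^2$ at excess one, and of types $\chi\psi$, $\chi^2h$, $\chi^2\pi$ and $\chi^4$ at excess two. The first two types come from $\psi_s=\psi+s\,\p\chi+\dots$ in the flat part of $k_\eta$. Hence
\be
\alpha_R=\frac{iR}2\oint\chi^T\cD\,d_V\chi+i\oint\chi^Td_V\Sigma^r+\mathcal N+O(1/R),
\ee
where $\mathcal N$ is a local expression of types $\chi^2\bar h$, $\chi^2\bar\pi$ and $\chi^4$.

Up to a $d_V$-exact term, the second term equals $J_{d_V\chi}-i\oint d_V\chi^T\cD\kappa$, by (\ref{Sigma}). Since $\mathcal N$ is at most linear in $(\bar h,\bar\pi)$, we can also move $d_V$ off these fields at the cost of an exact term. After integrations by parts on the sphere,
\be
\mathcal N+\tfrac12J_{[\chi,d_V\chi]}=-i\oint d_V\chi^T\nu+d_V(\dots),
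\ee
which defines $\nu$. It is smooth, because the multipliers of Appendix \ref{app:cone} and their transposes preserve smoothness. This proves (\ref{bulk}).

\subsection{Action on the full fields}

The variation of $\hat z$ under $Y_a=(X_b,v)$ is
\be
(\exp\delta_\eta)_*X_b+\int_0^1ds\,(\exp s\delta_\eta)_*\,\delta_{\theta v},
\ee
where the parameters of $X_b$ and $\delta_{\theta v}$ are frozen at their values at $(z,\chi)$. This equals $X_b+\delta_{\theta v}$ plus a finite sum of iterated commutators with $\delta_\eta$. The gauge algebra closes on the constraint surface \cite{Teit}, so each commutator is a gauge transformation. Each factor of $\eta$ raises the excess of its parameters by at least $\frac12$.

For $a=\ve$ with mean value $\ve_0$, (\ref{split}) gives
\[
v=\ve-\ve_0,\qquad b=\ve_0-\tfrac12[\chi,\ve+\ve_0].
\]
The commutators contribute spinor parameters of excess at least $\frac32$ and vector parameters of excess at least one. The total supersymmetry parameter is therefore $\ve+O(1/r)$, and the diffeomorphism is $O(1)$.

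For $a=\tau$, all corrections to the supertranslation are $O(1/r)$. For $a=K$, the Lorentz transformation is accompanied by an $O(1)$ supersymmetry and an $O(1)$ diffeomorphism, which vanish for $\chi=0$.

\end{document}
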